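# Partial Functions and Church's Thesis via Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of a theorem of Knapp: in univalent type theory with countable choice and Church's thesis, the Rosolini partial functions on $\mathbb N$, the semidecidable partial functions, the two corresponding classes of disciplined maps, and the computable partial functions all coincide. We apply Church's thesis to a total function describing one stage of a partial function. We then alter the halting step of the resulting machine, so that it feeds its output back to itself. The proof needs no universal machine, clocked simulation or minimization operator.

Choice serves only to pass from partial functions to disciplined maps. Hence Church's thesis alone makes the disciplined maps computable. Combined with a model of Swan and Uemura, this confirms a consistency conjecture of Knapp.

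## Introduction

In *On Folk Theorems* [7], Harel traces the history of the fact that every program can be rewritten to use a single loop. This paper applies the simplest case of that fact, the merging of two nested loops, to a question in constructive mathematics.

Church's thesis asserts that all total functions $\mathbb N\to\mathbb N$ are computable. It cannot be extended to all partial functions, since one can define a partial function whose domain is the complement of the halting set. The key result of Knapp's thesis [8, Theorems 9.14 and 9.15] says how far it does extend. Under countable choice and Church's thesis, the computable partial functions are exactly those whose extents of definition are Rosolini propositions, and three related classes agree with these two.

Our proof has three steps:

- a disciplined map is a loop whose body is a total function;
- by Church's thesis, this body is computed by a recursive machine, which is a loop with a primitive recursive body;
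- merging the two loops gives a recursive machine for the original map.

Section 1 gives the definitions. Section 2 carries out the three steps, and Section 3 deduces Knapp's theorem and two corollaries. Section 4 compares the argument with earlier ones.

### Summary of contributions

The contribution is the proof of Theorem 2.2, which contains the whole difficulty of the main result, Theorem 3.1. The definitions are taken from [3, 8]. Lemma 2.1 and the short reductions in the proof of Theorem 3.1 also occur in [8], and we prove them again here. The only recursion theory used for Theorem 3.1 is that the primitive recursive functions include basic arithmetic and are closed under composition and definition by cases. The consistency statement, Corollary 3.3, also uses the main theorem of [11].

## 1. Partiality and computability

### 1.1 Assumptions

As in [8], we work in Martin-Löf type theory with function extensionality, proposition extensionality and propositional truncation $\|-\|$. We write $\exists$ for truncated $\Sigma$. When the goal is a proposition, we remove truncations from hypotheses without comment.

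*Countable choice* (CC) says that for every family of sets $Y:\mathbb N\to\mathcal U$,
$$\big(\Pi(n:\mathbb N),\|Y(n)\|\big)\to\big\|\Pi(n:\mathbb N),Y(n)\big\|.$$
We assume it only where stated.

### 1.2 Partial functions

**Definition 1.1.** The type of *partial elements* of $\mathbb N$ is
$$\mathcal L(\mathbb N):=\Sigma(P:\mathcal U),\ \mathsf{isProp}(P)\times(P\to\mathbb N).$$
For $u:\mathcal L(\mathbb N)$ we write $\mathsf{defined}(u)$ for the proposition $P$, called its *extent*. When this holds, we write $\mathsf{value}(u)$ for the resulting number. A *partial function* is a map $f:\mathbb N\to\mathcal L(\mathbb N)$.

By extensionality, two partial elements are equal if their extents are logically equivalent and their values agree when defined. We regard total functions, including binary sequences, as partial functions with extent $1$ at every input.

### 1.3 Recursive machines

Let $\langle-,-\rangle:\mathbb N\times\mathbb N\to\mathbb N$ be Cantor's pairing bijection. We identify $\mathbb N+\mathbb N$ with $\mathbb N$ by $\mathsf{inl}\,x=2x$ and $\mathsf{inr}\,y=2y+1$.

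**Definition 1.2.** A *recursive machine* $m=(i,s)$ is a pair of primitive recursive functions $i:\mathbb N\to\mathbb N$ and $s:\mathbb N\to\mathbb N+\mathbb N$, given by their descriptions. Its *run* on input $n$ is
$$\mathsf{run}_0(m,n):=\mathsf{inl}(i(n)),\qquad
\mathsf{run}_{t+1}(m,n):=\begin{cases}s(c)&\text{if }\mathsf{run}_t(m,n)=\mathsf{inl}\,c,\\ \mathsf{inr}\,y&\text{if }\mathsf{run}_t(m,n)=\mathsf{inr}\,y.\end{cases}$$

We read $\mathsf{inl}\,c$ as "in state $c$" and $\mathsf{inr}\,y$ as "halted with output $y$". A halted run never changes, so the type
$$\Sigma(y:\mathbb N),\ \exists(t:\mathbb N),\ \mathsf{run}_t(m,n)=\mathsf{inr}\,y$$
is a proposition. Together with its first projection, it forms a partial element $\mathsf{eval}(m)(n)$.

**Definition 1.3.** A machine $m$ *computes* $f$ if $f=\mathsf{eval}(m)$. A partial function is *computable* if there exists a machine computing it. *Church's thesis* (CT) is the statement that every total function $\mathbb N\to\mathbb N$ is computable.

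### 1.4 Disciplined maps

**Definition 1.4.** A *Rosolini structure* on a proposition $P$ is a sequence $\alpha:\mathbb N\to2$ that takes the value $1$ at most once and satisfies
$$P\iff\Sigma(k:\mathbb N),\ \alpha(k)=1.$$
It is a *semidecision procedure* if $\alpha$ is also computable. We write $\mathsf R(P)$ and $\mathsf S(P)$ for the types of Rosolini structures and semidecision procedures on $P$.

Both are subtypes of $\mathbb N\to 2$, so both are sets.

**Definition 1.5.** Let $\mathsf D$ be $\mathsf R$ or $\mathsf S$. A partial function $f$ is

- *$\mathsf D$-partial* if $\ \Pi(n:\mathbb N),\ \|\mathsf D(\mathsf{defined}(f(n)))\|$;
- *$\mathsf D$-disciplined* if $\ \|\Pi(n:\mathbb N),\ \mathsf D(\mathsf{defined}(f(n)))\|$.

These are Knapp's definitions, unfolded. He calls $f$ disciplined when there exists a map $\mathbb N\to\Sigma(P:\mathcal U),\mathsf D(P)\times(P\to\mathbb N)$ that becomes $f$ once its $\mathsf D$-components are forgotten. Giving such a map amounts to giving an element of $\mathsf D(\mathsf{defined}(f(n)))$ for each $n$. Replacing $\mathsf D(P)$ by $\|\mathsf D(P)\|$ gives his Rosolini and semidecidable partial functions.

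## 2. Which disciplined maps are computable?

We show that under Church's thesis the $\mathsf R$-disciplined maps are exactly the computable ones. One inclusion needs no hypothesis.

**Lemma 2.1.** *Every computable partial function is $\mathsf R$-disciplined.*

*Proof.* Let $m$ compute $f$. Put $\alpha_n(k)=1$ if $\mathsf{run}_k(m,n)$ has not halted but $\mathsf{run}_{k+1}(m,n)$ has, and put $\alpha_n(k)=0$ otherwise. A run starts unhalted and stays halted once it halts. So $\alpha_n$ takes the value $1$ at most once, and does so exactly when $f(n)$ is defined. ∎

For the other inclusion, we use a total function whose output is an instruction: either "go on to the next stage" or "stop with this value". We then make a machine for this function obey its own output.

**Theorem 2.2.** *Assuming CT, every $\mathsf R$-disciplined map is computable.*

*Proof.* Let $f$ be $\mathsf R$-disciplined. Computability is a proposition, so we may assume given a family $(\alpha_n)_{n:\mathbb N}$ with $\alpha_n$ a Rosolini structure on $\mathsf{defined}(f(n))$. Define a total function $g:\mathbb N\to\mathbb N+\mathbb N$ by
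$$g\langle n,k\rangle:=\begin{cases}\mathsf{inl}\,\langle n,k+1\rangle&\text{if }\alpha_n(k)=0,\\ \mathsf{inr}\,(\mathsf{value}(f(n)))&\text{if }\alpha_n(k)=1.\end{cases}$$
The second clause makes sense because $\alpha_n(k)=1$ implies that $f(n)$ is defined.

By CT, some machine $m=(i,s)$ computes $g$. Define $m'=(i',s')$ by
$$i'(n):=i\langle n,0\rangle,\qquad
s'(c):=\begin{cases}\mathsf{inl}\,c'&\text{if }s(c)=\mathsf{inl}\,c',\\ \mathsf{inl}\,(i(x))&\text{if }s(c)=\mathsf{inr}(\mathsf{inl}\,x),\\ \mathsf{inr}\,y&\text{if }s(c)=\mathsf{inr}(\mathsf{inr}\,y).\end{cases}$$
The three cases are $s(c)=2c'$, $s(c)=4x+1$ and $s(c)=4y+3$. Thus $i'$ and $s'$ are primitive recursive, and $m'$ is a recursive machine. We show that it computes $f$.

Fix $n$. From the state $i\langle n,k\rangle$, the machine $m$ passes through finitely many states and then takes a step with result $\mathsf{inr}(g\langle n,k\rangle)$. The machine $m'$ takes the same steps except for the last, where the second or third clause of $s'$ applies. Therefore:

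> (1) Started in state $i\langle n,k\rangle$, after some positive number of steps $m'$ is in state $i\langle n,k+1\rangle$ if $\alpha_n(k)=0$, and has halted with output $\mathsf{value}(f(n))$ if $\alpha_n(k)=1$.

The run of $m'$ on $n$ starts in state $i\langle n,0\rangle$, so induction on $k$ gives:

> (2) If $\alpha_n(j)=0$ for all $j<k$, then $\mathsf{run}_t(m',n)=\mathsf{inl}(i\langle n,k\rangle)$ for some $t\ge k$.

Suppose $f(n)$ is defined, and let $k$ be the unique index with $\alpha_n(k)=1$. By (2) and then (1), $m'$ halts on $n$ with output $\mathsf{value}(f(n))$.

Conversely, suppose the run of $m'$ on $n$ has halted by time $k$. It is then halted at every time $t\ge k$, so by (2) the bits $\alpha_n(0),\dots,\alpha_n(k-1)$ are not all $0$. Inspecting these finitely many bits, we find one equal to $1$. Hence $f(n)$ is defined.

So $\mathsf{eval}(m')(n)$ and $f(n)$ have equivalent extents and the same value, and $f=\mathsf{eval}(m')$. ∎

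## 3. Which partial functions are computable?

We can now prove Knapp's theorem.

**Theorem 3.1.** *Assume CC and CT. For every partial function $f:\mathbb N\to\mathcal L(\mathbb N)$, the following are equivalent:*

- (a) *$f$ is $\mathsf R$-partial, that is, a Rosolini partial function;*
- (b) *$f$ is $\mathsf R$-disciplined;*
- (c) *$f$ is $\mathsf S$-partial, that is, a semidecidable partial function;*
- (d) *$f$ is $\mathsf S$-disciplined;*
- (e) *$f$ is computable.*

*All five conditions are propositions, so the five subtypes of $\mathbb N\to\mathcal L(\mathbb N)$ that they define coincide.*

*Proof.* By CT every binary sequence is computable, so $\mathsf R(P)\iff\mathsf S(P)$ for every proposition $P$. This gives (a)⇔(c) and (b)⇔(d). The implication (b)⇒(a) is immediate, and (a)⇒(b) is CC for the sets $\mathsf R(\mathsf{defined}(f(n)))$. Finally, (b)⇔(e) is Lemma 2.1 together with Theorem 2.2. ∎

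The proof also shows exactly which hypotheses are needed.

**Corollary 3.2.**

1. *CT holds if and only if every $\mathsf R$-disciplined map is computable, and if and only if every $\mathsf S$-disciplined map is computable.*
2. *Every $\mathsf R$-partial function is computable if and only if CT holds and countable choice holds for all families $n\mapsto\mathsf R(P_n)$, where the $P_n$ are propositions.*

*Proof.* For part 1, CT makes the $\mathsf R$-disciplined maps computable by Theorem 2.2, and these include the $\mathsf S$-disciplined maps. The latter include all total functions, because the computable sequence $1,0,0,\dots$ is a semidecision procedure for the proposition $1$. So if they are all computable, CT holds.

For part 2, the proof of Theorem 3.1 uses no other instance of choice. Conversely, suppose every $\mathsf R$-partial function is computable. Then CT holds by part 1. Given $\Pi(n:\mathbb N),\|\mathsf R(P_n)\|$, the partial function with extent $P_n$ and value $0$ at $n$ is $\mathsf R$-partial, hence computable. Lemma 2.1 then gives $\|\Pi(n:\mathbb N),\mathsf R(P_n)\|$. ∎

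Knapp conjectured that all Rosolini-disciplined maps can consistently be assumed computable, and proposed to look for a model of both CC and CT [8, Section 9.4]. By Theorem 2.2, a model of CT is enough.

Swan and Uemura [11] prove that Martin-Löf type theory with univalent universes and propositional truncation is consistent with the axiom
$$\Pi(h:\mathbb N\to\mathbb N),\ \big\|\Sigma(e:\mathbb N),\ \Pi(x:\mathbb N),\ \Sigma(z:\mathbb N),\ T(e,x,z)\times(U(z)=h(x))\big\|.$$
Here $T$ and $U$ are Kleene's primitive recursive predicate and output function. For given $e$ and $x$, at most one $z$ satisfies $T(e,x,z)$.

**Corollary 3.3.** *It is consistent with univalent type theory that the $\mathsf R$-disciplined maps are exactly the computable partial functions.*

*Proof.* Univalence implies both of our extensionality principles, so it suffices to derive CT from the displayed axiom. Given $h$ and $e$ as there, put $i(x):=\langle x,0\rangle$. Let $s\langle x,z\rangle$ be $\mathsf{inr}(U(z))$ if $T(e,x,z)$ holds, and $\mathsf{inl}\langle x,z+1\rangle$ otherwise. On input $x$, this recursive machine halts when it reaches the unique $z$ with $T(e,x,z)$, and it outputs $U(z)=h(x)$. Now apply Lemma 2.1 and Theorem 2.2. ∎

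## 4. Discussion

The Rosolini propositions come from [10]. Their use for partial functions in univalent type theory is due to Escardó and Knapp [3]. The following diagram records the principle used for each identification above. In [8], the identification at the lower left is obtained from CC and CT together.

$$\begin{array}{ccccc}
&&\mathsf S\text{-partial}&\overset{\mathrm{CT}}{=}&\mathsf R\text{-partial}\\[2pt]
&&\Vert\,{\scriptstyle\mathrm{CC}}&&\Vert\,{\scriptstyle\mathrm{CC}}\\[2pt]
\text{computable}&\overset{\mathrm{CT}}{=}&\mathsf S\text{-disciplined}&\overset{\mathrm{CT}}{=}&\mathsf R\text{-disciplined}
\end{array}$$

Knapp's proof finds a separate machine for the extent of each $f(n)$. It selects codes for these machines by a further use of countable choice, and makes the selection computable by a further use of Church's thesis. It then runs the selected code, which relies on the normal form theorem. Its final step returns the value of $f(n)$, but the text does not explain why that step is computable. In Theorem 2.2 the values are part of $g$, so one use of Church's thesis covers extents and values together.

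The closest earlier argument, and the simplest we know of, is Forster's [4, Section 3; 5, Section 4]. It belongs to the synthetic tradition of Richman [9] and Bauer [1]. Forster tabulates a step-indexed partial function as one total function and applies Church's thesis to the table. We take that idea from him. He recovers the partial function by an unbounded search that dovetails the entries of the table with the running times of a step-indexed interpreter.

Forster's conclusion is that the partial function occurs in an enumeration defined from the interpreter. His argument can be made to yield the statement of Theorem 2.2. To do so, one must also show that the clocked simulation of a machine is computable, and then build and verify a machine for the dovetailed search.

Our proof removes these steps by making the table a transition function. The machine supplied by Church's thesis can then carry out the search itself, after a change to its halting step. The new machine has the same states as the old one and keeps no clock. Its construction does not even use the scheme of primitive recursion: the proof of Theorem 2.2 works unchanged for machines built from any class of functions that contains $n\mapsto\langle n,0\rangle$ and is closed under composition and the case distinction defining $s'$.

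The merging of nested loops is itself old. Besides its place in the folk theorem of [7], it appears as the double dagger, or codiagonal, law of iteration theories and Elgot monads [2, 6]. Statements (1) and (2) verify the instance we need, without Markov's principle.
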